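\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\rf}{\mathrm{k}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
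\newtheorem*{repmain}{Theorem \ref{main}}
\newtheorem*{repexample}{Proposition \ref{example}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title{A Direct Construction of the Residue Quotient\\ of a Residually Dominated Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mutlu and Wang state that, in an $\NTP$ henselian valued field of equicharacteristic zero, the generics of a residually dominated group are dominated via a homomorphism onto a group in the residue field. We give a short proof, which mostly counts transcendence degrees and makes no use of stable domination. The statement needs a correction. The target is definable in the residue field, and its connected component maps with finite kernel to an algebraic group. A double cover of an Iwahori subgroup shows that the target itself cannot always be algebraic, as was originally asserted.
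\end{abstract}

Many types in algebraically closed valued fields are controlled by their stable part \cite{HHM08}. For the generic type of a group, Hrushovski and Rideau-Kikuchi showed that this control passes through a homomorphism \cite[Proposition 4.6]{HR19}. In other henselian fields the residue field $\rf$ takes the place of the stable part (see \cite{EHM19}, \cite{Vic22}, \cite{EHS23} and \cite{CRV24}), and Mutlu and Wang \cite{MW25} introduced the corresponding class of \emph{residually dominated groups}.

Fix a complete theory $T$ of nontrivially valued henselian fields of equicharacteristic zero. The main theorem of \cite{MW25}, Theorem 3.6, provides a definable surjective homomorphism from $G^{00}_M$ to a group in the residue field, via which all strongly f-generic types are dominated. It also asserts that this group is definable in $\ACVF$, that is, algebraic. In that form the statement is false. We prove it with the same hypotheses and the same domination property, the target being algebraic up to a finite kernel.

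\begin{repmain}
Assume that $T$ is $\NTP$. Let $G$ be a residually dominated group, definable over $M$ in the valued field sort, with a strongly f-generic type over $M$. There are a group $\g$ definable in the field $\rf$ over $\rf(M)$ and an $M$-definable surjective homomorphism $f:G\to\g$, mapping $G^{00}_M$ onto $\g^{00}_M$, such that:
\begin{enumerate}
\item If $p$ is a strongly f-generic type of $G^{00}_M$ and $a\models p|M$, then $\tp(b/Mf(a))\vdash\tp(b/Ma)$ for every tuple $b$ such that $f(a)$ is algebraically independent from $\rf(Mb)$ over $\rf(M)$.
\item There are a connected algebraic group $\h$ over $\rf(M)$ and an $M$-definable homomorphism $\pi:\g^{00}_M\to\h(\rf)$ with finite kernel and Zariski dense image.
\end{enumerate}
\end{repmain}

The correction cannot be avoided, since an algebraic target may allow neither domination nor surjectivity.

\begin{repexample}
In the $\NIP$ theory of $\mathbb C((t))((s))$ with the $s$-adic valuation, there is a residually dominated group $G=G^{00}_M$ with an invariant generic type $p$ such that no $M$-definable homomorphism from $G$ to the $\rf$-points of an algebraic group over $\rf(M)$ dominates $p$, and no nontrivial one is surjective.
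\end{repexample}

The argument of \cite{MW25} first identifies residual domination with stable domination in the algebraic closure. It then uses the theory of stably dominated types and groups, including the pro-definable group chunk theorem, and finally passes from a pro-definable group to a definable one. We need none of these steps. We do keep the starting point of \cite{MW25}, a homomorphism to an algebraic group over the valued field supplied by Montenegro, Onshuus and Simon \cite{MOS20}. We also keep the plan, which goes back to \cite{HR19}, of stabilizing a quantifier-free type and forming a group chunk from its residues.

The shortcut is to prove early on that a generic point has as many independent residues as independent coordinates. Its residue field is then finitely generated, so Weil's classical theorem gives $\h$. Moreover, the points with the same residues as a given generic form a definable set. These sets are cosets of a single normal subgroup $N$, and $\g=G/N$.

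We note that the analogous property of generics is known for definable generically stable groups in $\ACVF$ (see \cite{Hal23}). Lemma \ref{base} is the usual computation with separated bases, as in \cite{HHM08} and \cite{EHS23}, and the use of lattices in Lemma \ref{descent} is close to that in \cite{CRV24}. We include proofs of both. We do not treat the universality and functoriality results of \cite{MW25}.

Section \ref{prelim} lists the results we quote. Section \ref{types} contains the lemmas on types, and Section \ref{groups} contains the proof of the theorem and the example.

\section{Preliminaries}\label{prelim}

\subsection{Henselian Valued Fields of Equicharacteristic Zero}

We work in a monster model $\U$ of $T$, with valued field $K$, valuation ring $\mathcal O$, residue field $\rf$, value group $\Gamma$, and the power residue sorts $\rf^\times/(\rf^\times)^n$ used in \cite{MW25}. We write $\rf(B)=\rf\cap\dcl(B)$, and $\rf_{\mathcal A}(B)$ when the power residue sorts are included. Let $\rv:K\to\RV=K^\times/(1+\mathfrak m)\cup\{0\}$ be the leading term map. All sorts other than $K$ lie in $\dcl(\RV)$. \emph{Quantifier-free} refers to the language of rings with the relation $v(x)\le v(y)$.

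Throughout, $M$ is a small model, which we identify with its valued field. Thus $\rf(M)$ is relatively algebraically closed in $\rf$, and $\Gamma/\Gamma(M)$ is torsion-free.

\begin{fact}\label{hens}
\begin{enumerate}
\item[(i)] \textup{(\cite{Bas91}, \cite{Fle11})} Let $C\subseteq K$ be a subfield. Tuples $a,a'$ in $K$ have the same type over $C\cup\RV$ if and only if $\rv P(a)=\rv P(a')$ for all $P\in C[x]$.
\item[(ii)] \textup{(\cite{vdD14})} The sort $\rf$ is a stably embedded pure field, orthogonal to $\Gamma$.
\item[(iii)] \textup{(\cite{vdD14})} An immediate extension of henselian fields of equicharacteristic zero is elementary. Hence every small model lies in a maximally complete one.
\item[(iv)] \textup{(\cite{vdD89})} An element of $K$ lying in $\acl(Ma)$, for a tuple $a$ in $K$, is algebraic over the field $M(a)$.
\item[(v)] \textup{(\cite[Chapter 12]{HHM08})} If $C$ is maximally complete, every finite-dimensional $C$-subspace of a valued field extension has a basis $(e_i)$ with $v(\sum c_ie_i)=\min v(c_ie_i)$ for all $c_i\in C$.
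\end{enumerate}
\end{fact}

We use two standard properties of forking. The first holds because a new polynomial relation divides. The second holds because quantifier-free formulas are $\NIP$, and the usual proof of invariance treats one formula at a time \cite[Section 5.2]{Sim15}.

\begin{fact}\label{fork}
Let $q$ be a global type that does not fork over $M$.
\begin{enumerate}
\item[(i)] If $a\models q|Mb$, then $\rf(Ma)$ and $\rf(Mb)$ are algebraically independent over $\rf(M)$.
\item[(ii)] The quantifier-free part of $q$ is $M$-invariant.
\end{enumerate}
\end{fact}

\subsection{Generics and Group Chunks}

A global type on a type-definable group is \emph{strongly f-generic over $M$} if none of its left translates forks over $M$, and \emph{strongly f-generic} if this holds over some small model. For an $M$-definable group $G$, the smallest $M$-type-definable subgroup of bounded index is denoted $G^{00}_M$. It is normal, and the coset of an element depends only on its type over $M$.

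\begin{fact}\label{mos}\textup{(\cite[Theorems 2.19 and 3.18]{MOS20})}
Assume that $T$ is $\NTP$. Let $G$ be an $M$-definable group in the sort $K$, with a strongly f-generic type $p$ over $M$.
\begin{enumerate}
\item[(i)] If $Y$ is the set of realizations of $p|M$, then $G^{00}_M=(YY^{-1})^2$.
\item[(ii)] If $M$ is $\omega$-saturated, there are an algebraic group $H$ over $M$ and an $M$-definable homomorphism $\iota:G^{00}_M\to H(K)$ with finite kernel.
\end{enumerate}
\end{fact}

Part (ii) is a result about algebraically bounded fields and involves no valuation. The ideal required in \cite[Theorem 2.19]{MOS20} comes from Section 3 of that paper, and the result is used in the same form in \cite{MW25}.

\begin{rem}\label{iota}
Part \textup{(ii)} holds without the saturation hypothesis.
\end{rem}

\begin{proof}
Apply (ii) over an $\omega$-saturated $M'\succeq M$. By compactness there is a symmetric definable set $W\supseteq G^{00}_{M'}$ such that $\iota$ is defined and has fibres of bounded finite size on $W^8$, and $\iota(xy)=\iota(x)\iota(y)$ for $x,y\in W^4$. Finitely many right translates of $W$ cover $G$. These are first-order conditions on the parameters of $W$, $H$, $\iota$ and the translates, so we can meet them with parameters in $M$. Then $Y$ lies in one of the translates, and (i) gives $G^{00}_M\subseteq W^4$.
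\end{proof}

\begin{fact}\label{weil}\textup{(\cite{Wei55})}
Let $V$ be a geometrically irreducible variety and $m:V\times V\dashrightarrow V$ a rational map, both over a field $F$. Suppose that for independent generic points $x,y,z$, any two of $x,y,m(x,y)$ generate the same field over $F$, and $m(m(x,y),z)=m(x,m(y,z))$. Then a birational map over $F$ takes $(V,m)$ to a connected algebraic group over $F$.
\end{fact}

\section{Residual Domination}\label{types}

\begin{defn}[\cite{MW25}]
The type $\tp(a/M)$ is \emph{residually dominated} if $\tp(b/M\rf_{\mathcal A}(Ma))\vdash\tp(b/Ma)$ for every $b$ such that $\rf(Ma)$ and $\rf(Mb)$ are algebraically independent over $\rf(M)$.
\end{defn}

\begin{notation}
For a tuple $a$ in $K$, let $\rf_a$ be the residue field of $M(a)$, and put
\[
\dim a=\operatorname{trdeg}(M(a)/M),\qquad \rk a=\operatorname{trdeg}(\rf_a/\rf(M))\le\dim a.
\]
We write $a\perp b$, and call $a$ and $b$ \emph{independent}, if $\rf_a$ and $\rf_b$ are algebraically independent over $\rf(M)$. These notions depend only on the algebraic closures of $M(a)$ and $M(b)$. For a field $C\supseteq M$, put
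\[
X_a^C=\{a' : \rv P(a')=\rv P(a)\text{ for all }P\in C[x]\},\qquad X_a=X_a^M .
\]
By Fact \ref{hens}(i), a $C$-definable map $\varphi$ into $K^n$ sends $X^C_a$ into $X^C_{\varphi(a)}$, and a $C$-definable map into $\rf^n$ is constant on $X^C_a$.
\end{notation}

\begin{defn}
A finite tuple $a$ in $K$ is \emph{inert} if every finite-dimensional $M$-subspace of $M[a]$ has a basis of units whose residues are linearly independent over $\rf(M)$. A global type $q$ in the sort $K$ is \emph{unramified} if $v(M'(a)^\times)=\Gamma(M')$ for all sufficiently large small models $M'$ and all $a\models q|M'$.
\end{defn}

Images of unramified types under definable maps are unramified, by Fact \ref{hens}(iv) and the torsion-freeness of $\Gamma/\Gamma(M')$.

\begin{lem}\label{base}
Let $a$ be inert, let $a\perp b$, and put $C=M(b)$.
\begin{enumerate}
\item[(i)] We have $\dim(a,b)=\dim a+\dim b$, $\rf_{a,b}=\rf_a\rf_b$ and $v(C(a)^\times)=v(C^\times)$.
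\item[(ii)] If $a'\perp b$ and $a'$ has the same quantifier-free type as $a$ over $M$, then it has the same quantifier-free type as $a$ over $C$.
\item[(iii)] We have $X^C_a=X_a$.
\end{enumerate}
\end{lem}

\begin{proof}
Any $P\in C[x]$ can be written $\sum c_iP_i+\sum c'_jZ_j$, with $c_i,c_j'\in C$ and $P_i,Z_j\in M[x]$, where $Z_j(a)=0$ and the $P_i(a)$ are units with residues linearly independent over $\rf(M)$. The extension $\rf_a/\rf(M)$ is regular, so it is linearly disjoint from $\rf_b$. Hence $P(a)=0$ only if all $c_i$ vanish. Otherwise, if $c$ is a coefficient $c_i$ of least valuation, then
\[
v(P(a))=v(c),\qquad \res(P(a)/c)=\textstyle\sum\res(c_i/c)\res P_i(a).
\]
This gives (i). The same formulas hold for any $a'$ as in (ii), and for any $a'\in X_a$, which gives (ii) and (iii).
\end{proof}

\begin{cor}\label{dom}
Let $a$ be inert, and let $\alpha$ be a tuple in $\rf$ such that all conjugates of $a$ over $M\alpha$ lie in $X_a$. If $b$ is a tuple from any sorts and $\rf_a$ is algebraically independent from $\rf(Mb)$ over $\rf(M)$, then $\tp(b/M\alpha)\vdash\tp(b/Ma)$. This applies to $\alpha=\rf_a$, so $\tp(a/M)$ is residually dominated.
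\end{cor}

\begin{proof}
Let $C$ be generated over $M$ by the coordinates of $b$ in $K$. Suppose that an automorphism $\sigma$ fixes $M\alpha$ and sends $b'$ to $b$. Then $\sigma(a)\in X_a=X_a^C$, so $ab'\equiv_M\sigma(a)b\equiv_Mab$. For the last sentence, $v(M(a)^\times)=\Gamma(M)$, so every $\rv P(a)$ with $P\in M[x]$ is definable over $M\rf_a$.
\end{proof}

The next lemma is the only place where the hypothesis of residual domination is used.

\begin{lem}\label{unram}
Let $q$ be a global type in the sort $K$ that does not fork over $M$. If $q|M$ is residually dominated, then $q$ is unramified.
\end{lem}

\begin{proof}
Let $M'\supseteq M$ be a small model, let $a\models q|M'$, and let $\gamma=v(P(a,c))\in\Gamma$, with $P$ a polynomial over $\mathbb Z$ and $c$ in $M'$. By orthogonality $\rf(Mc\gamma)\subseteq\rf(M')$, which is algebraically independent from $\rf(Ma)$ over $\rf(M)$. So $\tp(c\gamma/M\rf_{\mathcal A}(Ma))$ implies $\tp(c\gamma/Ma)$. Hence $\gamma$ is definable over $M'\cup\rf$, and $\gamma\in\Gamma(M')$ by orthogonality again.
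\end{proof}

\begin{lem}\label{descent}
If $q$ is unramified and does not fork over $M$, then the realizations of $q|M$ are inert.
\end{lem}

\begin{proof}
Let $E$ be a finite-dimensional $M$-space of polynomials. Over a sufficiently large maximally complete model $M'\supseteq M$, the realizations of $q|M'$ are inert, by Fact \ref{hens}(v). By Fact \ref{fork}(i) and the computation in Lemma \ref{base} over $M'$, the space $E\otimes M'$ has a basis $(P_i,Z_j)$ such that
\begin{equation}\label{orth}
q\vdash Z_j(x)=0,\qquad q\vdash v\bigl(\textstyle\sum c_iP_i(x)\bigr)=\min v(c_i)\quad\text{for all }c_i\in K .
\end{equation}
Therefore
\[
\Lambda=\{P\in E\otimes K: q\vdash v(P(x))\ge0\}=\textstyle\bigoplus\mathcal OP_i\oplus\bigoplus KZ_j
\]
is definable. It is $M$-invariant by Fact \ref{fork}(ii), hence $M$-definable. As $M$ is a model, $\Lambda$ has such a decomposition given by a basis of $E$ itself. The new $Z_j$ span the same space as the old ones, and modulo this space the new and old $P_i$ differ by a matrix invertible over $\mathcal O$. So the new basis also satisfies \eqref{orth}, as required.
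\end{proof}

We now compare rank and dimension.

\begin{lem}\label{abh}
Let $a$ be a finite tuple in $K$.
\begin{enumerate}
\item[(i)] If $a$ is inert, every definable set containing $X_a$ has a point $a'$ with $\dim a'\le\rk a$.
\item[(ii)] If $\rk a=\dim a$, then $a$ is inert, $\rf_a$ is finitely generated over $\rf(M)$, and $X_a$ is a definable set whose code is interdefinable over $M$ with a finite tuple from $\rf_a$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a tuple $u$ in $M(a)$ whose residues form a transcendence basis of $\rf_a$ over $\rf(M)$.

(i) Let $F\subseteq K$ be the henselization of $M(a)$, and let $F_0$ be the relative algebraic closure of $M(u)$ in $F$. Both fields are henselian with value group $\Gamma(M)$, and both have residue field $\rf_a$, by Hensel's lemma. So $F_0\preceq F$, and each condition $\rv P(x)=\rv P(a)$ is quantifier-free over $F_0$. Any finitely many of these conditions therefore have a solution in $F_0$. We conclude by compactness.

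(ii) Let $q$ be a global coheir of $\tp(a/M)$, and let $a_1\models q|M'$ for a small model $M'\supseteq M$. The residue extension of $M'(a_1)/M'$ has transcendence degree at least $\dim a$, by Fact \ref{fork}(i). By Abhyankar's inequality, $v(M'(a_1)^\times)/\Gamma(M')$ is torsion, hence trivial. So $q$ is unramified, and $a$ is inert by Lemma \ref{descent}. Since $M(a)/M(u)$ is finite, $\rf_a$ is finitely generated.

Among the formulas $\psi(x,u)$ with further parameters in $M\cup\RV$ that hold of $a$, take one with the least finite number of solutions. It isolates the type of $a$ over $Mu\cup\RV$. The valuation on $M(u)$ is the Gauss valuation, so every $u'$ with $\res u'=\res u$ has the same type as $u$ over $M\cup\RV$. Hence the formula
\[
\exists u'\,(\res u'=\res u\wedge\psi(x,u'))
\]
isolates the type of $a$ over $M\cup\RV$, that is, it defines $X_a$. By compactness, $X_a$ is defined by finitely many conditions $\rv P(x)=\rv P(a)$. After scaling $P$, each reads $P(x)=0$ or $\res P(x)=\res P(a)\neq0$. The tuple of these residues is interdefinable over $M$ with the code of $X_a$.
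\end{proof}

\section{Residually Dominated Groups}\label{groups}

\begin{defn}[\cite{MW25}]
A definable group is \emph{residually dominated} if, for some small model $M_1$, it has a strongly f-generic type $p$ over $M_1$ with $p|M_1$ residually dominated.
\end{defn}

\begin{thm}\label{main}
Assume that $T$ is $\NTP$. Let $G$ be a residually dominated group, definable over $M$ in the valued field sort, with a strongly f-generic type over $M$. There are a group $\g$ definable in the field $\rf$ over $\rf(M)$ and an $M$-definable surjective homomorphism $f:G\to\g$, mapping $G^{00}_M$ onto $\g^{00}_M$, such that:
\begin{enumerate}
\item If $p$ is a strongly f-generic type of $G^{00}_M$ and $a\models p|M$, then $\tp(b/Mf(a))\vdash\tp(b/Ma)$ for every tuple $b$ such that $f(a)$ is algebraically independent from $\rf(Mb)$ over $\rf(M)$.
\item There are a connected algebraic group $\h$ over $\rf(M)$ and an $M$-definable homomorphism $\pi:\g^{00}_M\to\h(\rf)$ with finite kernel and Zariski dense image.
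\end{enumerate}
\end{thm}

\begin{proof}
Write $G^{00}=G^{00}_M$, and fix a strongly f-generic type $p$ of $G$ over $M$. We assume that $p$ is unramified; after Claim \ref{c4} we show that this is automatic. After a translation, $p$ concentrates on $G^{00}$. Call $y$ \emph{generic over $b$} if $y\models p|Mb$, and put $r=\rk y$ and $d=\dim y$ for such $y$.

Every translate of $p$ is unramified and does not fork over $M$. So if $g\in G$ and $y$ is generic over $(g,b)$, then
\begin{equation}\label{transl}
gy\text{ is inert},\qquad gy\perp(g,b),\qquad \rk(gy)=r,\qquad\dim(gy)=d.
\end{equation}
The two equalities follow from Lemma \ref{base}(i), because $M(g,y)$ and $M(g,gy)$ have the same algebraic closure.

Let $\iota:G^{00}\to H(K)$ be given by Remark \ref{iota}. Points of $H$ are read in affine charts over $M$. As the kernel is finite, $z$ and $\iota(z)$ are interalgebraic over $M$. Let $q$ be the quantifier-free part of $\iota_*p$, and put
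\[
Q=\{z\in G^{00}:\iota(z)\models q|M\}.
\]
This set is type-definable over $M$ and contains the realizations of $p|M$. For $z\in Q$, Lemmas \ref{descent} and \ref{base}(ii) show that $\iota(z)$ is inert, and that $\iota(z)\models q|M(b)$ if and only if $z\perp b$.

\begin{claim}\label{c1}
\textup{(a)} If $g\in G^{00}$, $z\in Q$ and $z\perp(g,b)$, then $gz\in Q$ and $gz\perp(g,b)$.

\textup{(b)} We have $Q=Q^{-1}$. If $x,y\in Q$ and $x\perp y$, then $xy\in Q$, $xy\perp x$ and $xy\perp y$.
\end{claim}

\begin{proof}
For $g\in G^{00}$, the translate $\iota(g)q$ is the quantifier-free part of $\iota_*(gp)$. By Lemmas \ref{descent} and \ref{base}(ii), these translates are determined by their restrictions to $M$. So the stabilizer $S$ of $q$ in $G^{00}$ has bounded index, and
\[
S=\{g\in G^{00}:\text{there is }z\in Q\text{ with }z\perp g\text{ and }gz\in Q\}.
\]
On $Q\times G$ the relation $z\perp g$ is type-definable over $M$: it says that a fixed transcendence basis of $\rf_{\iota(z)}$ satisfies no nonzero polynomial over $\rf_g$. Thus $S$ is type-definable over $M$, so $S=G^{00}$. This gives (a).

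Take independent $x,y\in Q$. By (a), both $x^{-1}y$ and its inverse $y^{-1}x$ lie in $Q$. Inversion in $H$ therefore preserves $q|M$, so $Q=Q^{-1}$. For the rest, apply (a) to $x\cdot y$ and to $y^{-1}\cdot x^{-1}$.
\end{proof}

\begin{claim}\label{c2}
We have $r=d$. Hence $\rk z=\dim z=d$ for all $z\in Q$, and likewise for $\iota(z)$.
\end{claim}

\begin{proof}
Let $a\models p|M$ and let $y$ be generic over $a$. Then $ay\perp y$ by Claim \ref{c1}. Choose rational functions $u$ over $M$ such that $\res u(ay)$ is a transcendence basis of $\rf_{ay}$. Since $X_a=X_a^{M(y)}$, we have
\[
\res u(a'y)=\res u(ay)
\]
for all $a'\in X_a$. By compactness, this holds for all $a'$ in an $Ma$-definable set $D$ with $X_a\subseteq D\subseteq G$. Lemma \ref{abh}(i) gives $a'\in D$ with $\dim a'\le r$.

Everything so far depends only on $\tp(y/Ma)$, so we may take $y$ generic over $(a,a')$. By \eqref{transl}, $\rk(a'y)=r$, so $\res u(ay)$ is also a transcendence basis of $\rf_{a'y}$. Hence $a'y\perp y$, and Lemma \ref{base}(i) yields
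\[
2d=\dim(a'y,y)=\dim(a',y)\le r+d.\qedhere
\]
\end{proof}

\begin{claim}\label{c3}
There are a connected algebraic group $\h$ over $\rf(M)$ and an $M$-definable homomorphism $h:G^{00}\to\h(\rf)$ such that $a\in Q$ if and only if $h(a)$ is a generic point of $\h$ over $\rf(M)$. For $a\in Q$, the field $\rf_a$ is algebraic over $\rf(M)(h(a))$.
\end{claim}

\begin{proof}
By Lemma \ref{abh}(ii), there is a finite tuple $u$ of rational functions over $M$ such that $\rho(z)=\res u(\iota(z))$ generates $\rf_{\iota(z)}$ for all $z\in Q$. Then $\rho(z)$ is a generic point of a fixed geometrically irreducible variety $V$ over $\rf(M)$.

Let $x,y\in Q$ be independent. The points $\iota(x),\iota(y),\iota(xy)$ are pairwise independent, and any two generate the same field over $M$. By Lemma \ref{base}(i), any two of $\rho(x),\rho(y),\rho(xy)$ generate the same field over $\rf(M)$. So $\rho(xy)=m(\rho(x),\rho(y))$ for a rational map $m$, which does not depend on the pair by Lemma \ref{base}(ii). Taking three independent elements of $Q$ shows that $m$ is associative. By Fact \ref{weil}, we may assume that $V$ is a connected algebraic group $\h$, and that $\rho(xy)=\rho(x)\rho(y)$ for independent $x,y\in Q$.

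For $g\in G^{00}$, define
\[
h(g)=\rho(gz)\rho(z)^{-1},\qquad\text{where }z\in Q\text{ and }z\perp g.
\]
If $z'\in Q$ and $z'\perp(g,z)$, then $w=z^{-1}z'$ is in $Q$ and $w\perp(g,z)$. So $\rho(gz')=\rho(gz)\rho(w)$ and $\rho(z')=\rho(z)\rho(w)$, and $z'$ gives the same value as $z$. Any two choices of $z$ admit a common $z'$, so $h$ is well defined. Its graph is type-definable over $M$, so it is the restriction of an $M$-definable map. For $z\perp(g,g')$, computing $h(g')$ with $z$ and $h(g)$ with $g'z$ shows that $h$ is a homomorphism. Also $h=\rho$ on $Q$.

It remains to show that $a\in Q$ when $h(a)$ is generic. Let $y$ be generic over $a$. Then $h(a)$ and $h(y)$ are independent generic points of $\h$, hence so are $h(ay)$ and $h(y)$. As $ay,y\in Q$, this says that $ay\perp y$. So $a=(ay)y^{-1}\in Q$ by Claim \ref{c1}(b).
\end{proof}

\begin{claim}\label{c4}
Every strongly f-generic type $p'$ of $G^{00}$ concentrates on $Q$ and is unramified.
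\end{claim}

\begin{proof}
Let $M'\supseteq M$ be any small model over which $p'$ is strongly f-generic. Take $x\models p|M'$ and $a\models p'|M'x$. Over $\rf(M')$, the point $h(x)$ is generic in $\h$, and by Fact \ref{fork}(i) it is algebraically independent from each of $h(a)$ and $h(x)h(a)$. The first independence shows that $h(x)h(a)$ is generic over $\rf(M')$. The second then shows that $h(a)$ is generic over $\rf(M')$. So $a\in Q$ and $a\perp M'$, by Claim \ref{c3}. Lemmas \ref{abh}(ii) and \ref{base}(i) give $v(M'(a)^\times)=\Gamma(M')$.
\end{proof}

We can now justify the assumption on $p$. By Lemma \ref{unram}, $G$ has an unramified strongly f-generic type over some model $M_1$, and we may assume that $M_1\supseteq M$. So Claim \ref{c4} holds over $M_1$. It applies to a translate of $p$ concentrating on $G^{00}_{M_1}$, and shows that $p$ is unramified.

\begin{claim}\label{c5}
There is an $M$-definable normal subgroup $N$ of $G$ with $X_x=xN$ for all $x\in Q$. It is a subgroup of finite index in $\ker h$.
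\end{claim}

\begin{proof}
Let $x,y\in Q$ be independent. Both $y$ and $xy$ are inert and independent from $x$, and left multiplication by $x$ is an $M(x)$-definable bijection. So $xX_y=X_{xy}$ by Lemma \ref{base}(iii). In the same way $X_xy=X_{xy}$. Therefore
\[
x^{-1}X_x=X_yy^{-1}.
\]
Any two elements of $Q$ are independent from a common $y\in Q$, so this set does not depend on $x$ or $y$. Call it $N$. It is $M$-invariant, and definable by Lemma \ref{abh}(ii), hence $M$-definable. We have $X_x\subseteq Q$, and $h$ is constant on $X_x$, so $N\subseteq\ker h$. For $n\in N$ we have $xnN=X_{xn}=X_x=xN$. As $1\in N$, it follows that $N$ is a subgroup.

Let $g\in G$, and let $y$ be generic over $(x,g)$. By \eqref{transl}, $x\perp gy$, and $y$ and $xgy$ are inert and independent from $xg$. So Lemma \ref{base}(iii) gives
\[
xNgy=X_x\,gy\subseteq X_{xgy}=xgX_y=xgNy.
\]
Thus $Ng\subseteq gN$ for all $g$, and $N$ is normal.

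Finally, fix $x\in Q$. If $n\in\ker h$, then $xn\in Q$ by Claim \ref{c3}, and $xnN=X_{xn}$ is coded by a tuple algebraic over $\rf(M)(h(x))$. So $\ker h/N$ is bounded, and by compactness it is finite.
\end{proof}

\begin{claim}\label{c6}
There is an $M$-definable injection $G/N\to\rf^n$ for some $n$.
\end{claim}

\begin{proof}
Let $\Omega$ be the set of $g\in G$ such that the code of $gN$ is interdefinable over $M$ with a finite tuple in $\rf$. By compactness it suffices to show that $\Omega=G$. We have $Q\subseteq\Omega$ by Lemma \ref{abh}(ii). Moreover, $\Omega$ is a union of $M$-definable sets and is invariant under translation by $G(M)$. Hence $g\in\Omega$ whenever $gy\in\Omega$ for some $y$ with $\tp(y/Mg)$ finitely satisfiable in $M$.

If $g\in G^{00}$, take such a $y$ realizing $p|M$. Then $y\perp g$, so $gy\in Q$. Thus $G^{00}\subseteq\Omega$. For arbitrary $g$, take such a $y$ realizing $\tp(g^{-1}/M)$. Then $gy\in G^{00}\subseteq\Omega$.
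\end{proof}

The map induced by $h$ on $G^{00}/N$ extends to an $M$-definable function on $G/N$. Append this function to the injection of Claim \ref{c6}, and let $\g$ be the image, with the group law of $G/N$. By Fact \ref{hens}(ii), $\g$ is definable in the field $\rf$ over $\rf(M)$. Let $f:G\to\g$ be the quotient map. Like any surjective $M$-definable homomorphism, it maps $G^{00}$ onto $\g^{00}_M$. On $G^{00}$ we have $h=\pi\circ f$, where $\pi$ is the projection to the appended coordinates. So part 2 follows from Claims \ref{c3} and \ref{c5}.

For part 1, we have $a\in Q$ by Claim \ref{c4}, so the fibre of $f$ through $a$ is $aN=X_a$. If $f(a)$ is algebraically independent from $\rf(Mb)$ over $\rf(M)$, then so is its subtuple $h(a)$, and so is $\rf_a$ by Claim \ref{c3}. Corollary \ref{dom}, with $\alpha=f(a)$, gives $\tp(b/Mf(a))\vdash\tp(b/Ma)$.
\end{proof}

\begin{rem}
The proof of part 1 uses only the independence of $h(a)$ from $\rf(Mb)$, and $f(a)\in\acl(Mh(a))$. So the homomorphism $h$ to the algebraic group $\h$ also dominates, up to algebraic closure: under this independence, $\tp(b/\acl(Mh(a)))\vdash\tp(b/Ma)$. If $\rf$ is algebraically closed, then $\g^{00}_M$ is itself algebraic, and we obtain \textup{\cite[Theorem 3.6]{MW25}} exactly as stated.
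\end{rem}

We finish with the example showing that the statement fails for other residue fields. The proof in \cite{MW25} deduces $a\in\dcl(M\iota(a))$ from the finiteness of $\ker\iota$, and the example is built so that this is false.

\begin{prop}\label{example}
Let $T$ be the theory of $\mathbb C((t))((s))$ with the $s$-adic valuation, and let $M$ be any small elementary extension of this field. Then $T$ is $\NIP$, and there is an $M$-definable group $G=G^{00}_M$ in the valued field sort with an $M$-invariant, left-invariant global type $p$ such that $p|M$ is residually dominated. If $f:G\to\mathfrak a(\rf)$ is an $M$-definable homomorphism, where $\mathfrak a$ is an algebraic group over $\rf(M)$, then:
\begin{enumerate}
\item[(i)] part 1 of Theorem \ref{main} fails for $f$ and $p$;
\item[(ii)] $f$ is not surjective unless it is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
The theory is $\NIP$ by two applications of Delon's transfer theorem \cite[Appendix A]{Sim15}. The formula $\exists y\,(1+tx^2=y^2)$ defines $\mathbb C[[t]]$ in the field $\mathbb C((t))$, so it defines a henselian valuation ring of $\rf$. Its preimage $R\subseteq\mathcal O$ is a henselian valuation ring with maximal ideal $tR$ and algebraically closed residue field $\kappa$. We use a bar for reduction to $\kappa$.

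Let $G=R^\times\times R\times R$, and put
\[
\iota(x,y,z)=\begin{pmatrix}x^2&y\\ tz&(1+tyz)/x^2\end{pmatrix}.
\]
This is a two-to-one map onto the Iwahori subgroup of $\SL_2(R)$, which consists of the matrices with lower left entry in $tR$. Define the product of $(x,y,z)$ and $(x',y',z')$ as the preimage of the matrix product whose first coordinate reduces to $\bar x\bar x'$. Then $G$ is a definable group, and the coordinates of this product reduce to
\[
\bigl(\bar x\bar x',\ \ \bar x^2\bar y'+\bar y/\bar x'^2,\ \ \bar z\bar x'^2+\bar z'/\bar x^2\bigr).
\]

Let $p$ say that $\bar x,\bar y,\bar z$ are algebraically independent over $\kappa(\U)$. By Fact \ref{hens}(i) and (ii), the type of a tuple with algebraically independent residues is determined by the type of those residues. Applying this first in $\rf$ and then in $K$, we see that $p$ is complete. It is $M$-invariant, and it is left-invariant by the formula above. Hence $p$ is strongly f-generic over $M$, and $G^{00}_M=G$. Let $a=(x,y,z)\models p|M$. Then $\rk a=\dim a=3$, so $p|M$ is residually dominated by Lemma \ref{abh}(ii) and Corollary \ref{dom}.

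Put $\lambda=\res\circ\,\iota:G\to\SL_2(\rf)$. We show that $f$ factors through $\lambda$. Since $f$ is constant on $X_a$, we have $f(a)\in\dcl(M\rf_a)$. By Fact \ref{hens}(ii), and by Fact \ref{hens}(iv) applied to $\rf$, the point $f(a)$ is algebraic over $\rf_a$, hence over $\rf(M)(\lambda(a))$. So the locus $V\subseteq\SL_2\times\mathfrak a$ of $(\lambda(a),f(a))$ over $\rf(M)$ is geometrically irreducible of dimension $3$.

As $p$ is left-invariant, the group $(\lambda,f)(G)$ stabilizes $V$. This group contains a generic point of $V$, so $VV\subseteq V$. Hence $V$ is a connected algebraic group containing $(\lambda,f)(G)$. The projection $V\to\SL_2$ is an isogeny, and is an isomorphism because $\SL_2$ is simply connected. Thus $f=\varphi\circ\lambda$ for an algebraic homomorphism $\varphi:\SL_2\to\mathfrak a$.

(i) The tuple $a'=(-x,y,z)$ also realizes $p|M$, and $f(a')=f(a)$. Choose $b\in\rf$ with $\bar b=\bar x$ and $b$ transcendental over $\rf_a$. Since $\rf(Mb)$ is algebraic over $\rf(M)(b)$, it is algebraically independent from $f(a)$ over $\rf(M)$. An automorphism over $M$ sending $a$ to $a'$ fixes $f(a)$, and sends $b$ to some $b'$ with $\bar b'=-\bar x\ne\bar x$. So $b$ and $b'$ have the same type over $Mf(a)$ but not over $Ma$.

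(ii) If $\varphi$ is nontrivial, its kernel lies in $\{\pm1\}$. The group $\lambda(G)$ contains $-1$ and is a proper subgroup of $\SL_2(\rf)$. So $f(G)$ is a proper subgroup of $\varphi(\SL_2(\rf))\subseteq\mathfrak a(\rf)$.
\end{proof}

\end{document}
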